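# Surface fibers of extremal contractions from 4-folds to 3-folds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g:X\to Y$ be an extremal contraction of a smooth projective 4-fold onto a 3-fold. Kachi proved that $-K_X$ is $g$-free, that the local Picard number along a 2-dimensional fiber is at most 2, and that such a fiber, with one exception, is connected by limits of conics. We give a short proof. Freeness is obtained first, from an Euler characteristic, with no prior knowledge of the fiber. The fiber is then a union of surfaces of minimal degree, and we also derive its classification.

**Contents**

- §0. Introduction
- §1. Freeness of $|-K_X|$ over $Y$
- §2. The projective embedding of $E$
- §3. The case where $D\cap E$ is disconnected
- §4. Connectedness by limit conics and $\rho^{\rm an}\le 2$
- §5. The structure of $g$ in Types (A) and (B)
- §6. The classification of $E$ in Type (C)
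- §7. Examples

The ground field is $\mathbb C$.

## §0. Introduction

Mori [Mo] showed that an extremal contraction of a smooth 3-fold onto a surface is a conic bundle. Ando [A] extended this to all dimensions, provided every fiber is a curve. For a 4-fold over a 3-fold the proviso can fail at finitely many points, and the exceptional fibers were studied by Kachi [K1], [K2] and by Andreatta–Wiśniewski [AW].

Kachi first classifies the components of such a fiber by means of families of rational curves, and deduces freeness of $-K_X$ from that. He also uses Kawamata's theorem on 4-fold flips [Ka], the classification of divisorial contractions of 4-folds, gluing of rational curves, and simultaneous flops. In [AW] freeness is a hypothesis for contractions of fiber type, and the recent work of Wu–Zhang [WZ] quotes it from Kachi. We prove freeness directly and use none of the tools just listed.

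**Notation 0.1.** Let $X$ be a smooth projective 4-fold and $g:X\to Y$ the contraction of a $K_X$-negative extremal ray $R$, with $\dim Y=3$. Put $L=-K_X$. Degrees are taken with respect to $L$, and $f\simeq\mathbb P^1$ is a general fiber. Let $E=g^{-1}(P)$ be a 2-dimensional fiber, with its reduced structure. Let $V$ be a small contractible Stein neighborhood of $P$, shrunk when necessary, such that $U=g^{-1}(V)$ retracts onto $E$.

We write $S_m$ for the cone over a rational normal curve of degree $m\ge2$. The *quadric* is $(\mathbb P^1\times\mathbb P^1,\mathcal O(1,1))$, with rulings $l$ and $M$. The *cubic scroll* is $(\Sigma_1,M+2l)$, with ruling $l$ and negative section $M$.

**Definition 0.2.** $l_E(R)$ is the least degree of a rational curve in $E$.

**Definition 0.3.** A *limit conic* is the flat limit in $E$ of the fibers over an arc in $V-P$ ending at $P$. It is connected, of degree 2, and numerically equivalent to $f$ in $U$.

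**Definition 0.4.** $\rho^{\rm an}$ is the relative Picard number $\rho(U/V)$.

The following four theorems are numbered as in [K1].

**Theorem 0.5.**

1. *$|-K_X|$ is $g$-free. It is even $g$-very ample.*
2. *$\rho^{\rm an}\le2$.*
3. *One of the following holds.*

   **(CL)** *Any two points of $E$ lie on a limit conic.*

   **(MW)** *$E$ consists of two planes meeting in one point, each with normal bundle $\mathcal O(-1)^{\oplus2}$, and $g$ is a $\mathbb P^1$-bundle over $V-P$. Every point of one plane is joined to every point of the other by a limit conic.*

*In particular, $E$ is rationally chain connected.*

**Theorem 0.6 (Type (A)).** *If $l_E(R)=2$, then $Y$ is smooth at $P$, and in suitable coordinates $y_i$ on $V$,*
$$U=\{x_0y_0+x_1y_1+x_2y_2=0\}\subset\mathbb P^2\times V .$$
*Thus $(E,L)\simeq(\mathbb P^2,\mathcal O(2))$, $N_{E/X}\simeq\Omega^1_{\mathbb P^2}(1)$ and $\rho^{\rm an}=1$.*

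*For each $x\in E$ there is a smooth surface $S_x\subset U$, embedded by $g$ as a closed surface of $V$, which meets $E$ transversally and only at $x$. The blow-up of $S_x$ has ample anticanonical class over $V$ and fiber $\Sigma_1$ over $P$. Its other extremal contraction is the blow-up of $V\times\mathbb P^1$ along a smooth surface containing $\{P\}\times\mathbb P^1$ as a $(-1)$-curve.*

**Theorem 0.7 (Type (B)).** *If $l_E(R)=1$ and $\rho^{\rm an}=2$, then $E$, embedded by $L$, is one of:*

- (B-0) *the fiber in* (MW);
- (B-1) *the quadric;*
- (B-2) *the cubic scroll;*
- (B-3) *the quadric with a plane attached along a ruling;*
- (B-4) *the cubic scroll with a plane attached along $M$;*
- (B-5) *the quadric with two planes attached along two intersecting rulings.*

*In* (B-0), *$P$ is an ordinary double point. In the other cases $P$ is a smooth point, and the discriminant of $g$ in $V-P$ is non-empty and irreducible.*

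**Theorem 0.8 (Type (C)).** *If $l_E(R)=1$ and $\rho^{\rm an}=1$, then the discriminant of $g$ in $V-P$ is non-empty, and $E$, embedded by $L$, is one of:*

- (C-1) *a plane;*
- (C-2) *two planes meeting in a line;*
- (C-3) *$S_2$ or $S_3$;*
- (C-5) *$S_2$ with a plane attached along a ruling;*
- (C′) *a plane with two planes attached along two distinct lines.*

**Remark 0.9.** The lists in [K1] allow $S_m$ with $m\ge4$ and unions of two cones (C-4), which do not occur. They omit (B-5), (C-5) and (C′), which do occur (§7). The omissions come from (8.6.12) and Proposition 10.6 of [K1], where three concurrent rational curves are taken to force $H^1(\mathcal O)\neq0$. This fails for three lines spanning $\mathbb P^3$. For earlier corrections see [K2], [AW, Proposition 4.11] and the account in [WZ, §4]. Our contribution is the proof, not the statements.

**0.10. Results used.** Besides textbook facts on multiplier ideals and on surfaces of minimal degree, we use the following. Two more results, needed only for Lemma 6.3, are stated there.

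(a) *Torsion-freeness* ([Ko]; [F, Theorem 6.3]). Let $h:X'\to Y$ be projective and surjective, with $X'$ smooth and irreducible. Let $N$ be a line bundle, $\mathbb Q$-linearly equivalent to an $h$-semiample divisor plus a simple normal crossing divisor with coefficients in $[0,1)$. Then each $R^ih_*(K_{X'}+N)$ is torsion-free.

(b) *Kawamata–Viehweg vanishing*, in its analytic form [N]. If $N\in\operatorname{Pic}U$ is $g$-nef and $N\cdot f>0$, then $H^i(U,K_U+N)=0$ for $i>0$.

(c) *Regularity* [L, Example 1.8.24]. Suppose $L$ is $g$-free and $R^ig_*(\mathcal F\otimes L^{1-i})=0$ for $i>0$. Then for $k\ge1$ the sheaf $\mathcal F\otimes L^k$ is $g$-generated, and $g_*(\mathcal F\otimes L^k)\otimes g_*L\to g_*(\mathcal F\otimes L^{k+1})$ is onto.

(d) *Ando's theorem* ([A, Theorem 3.1]; [AW, (4.1)]). Near a 1-dimensional fiber, $g$ is a conic bundle over a smooth base.

A prime divisor with image of dimension at most 1 would be trivial on $R$, hence a pull-back, which is absurd. So all but finitely many fibers are conics and the others have dimension 2. This is our only use of extremality. We write $\Delta\subset V-P$ for the discriminant divisor.

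Theorem 0.5 is proved in §§1–4. After freeness (§1) and the description of the components (§2), the argument divides according to whether a general $D\in|L|$ cuts $E$ in a disconnected set (§3) or a connected one (§4). Theorems 0.6–0.8 are proved in §§5–6.

Several ideas are borrowed. Proving freeness in two stages, on $X$ and then on $D$, comes from [Ka] and [K1, §4]. Reducing to surfaces of minimal degree, and comparing deformations of curves in $E$ and in $X$, come from [AW, §4]. The divisor in Corollary 4.2 is Kachi's [K1, §3]. The use of a norm in Lemma 6.3 is adapted from the trace argument of [AW, (5.9)].

## §1. Freeness of $|-K_X|$ over $Y$

**Theorem 1.1.** *$L$ is $g$-very ample.*

By (d), we may replace $Y$ by an affine neighborhood of $P$ over which $E$ is the only 2-dimensional fiber. The base locus $\mathrm{Bs}$ of $|L|$ then lies in $E$. Let $\mathfrak b$ be the base ideal. General members of $|L|$ are taken in a sufficiently large finite-dimensional subsystem. We have
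$$H^2(X,-L)=0,\qquad H^i(X,\mathcal J(\mathfrak b^c)\otimes L^k)=0\quad(i>0,\ k\ge0,\ 0\le c\le1).\tag{1.1.1}$$
Indeed, by (a) on a log resolution, the corresponding higher direct images are torsion-free, and they vanish generically because $f\simeq\mathbb P^1$. The case $c=0$ gives $H^i(X,kL)=0$.

**Lemma 1.2.** *Let $Z\subset X$ be a closed subscheme supported in $E$. Assume that*

1. *$H^1(\mathcal O_Z)=0$, and $H^0(X,L)\to H^0(Z,L)$ is onto;*
2. *$Z$ is reduced near $\mathrm{Bs}$, and $\dim(Z-\mathrm{Bs})\le1$.*

*Then $Z\cap\mathrm{Bs}=\emptyset$.*

*Proof.* Suppose that $A=(Z\cap\mathrm{Bs})_{\rm red}$ is non-empty, and let $\mathcal K\subset\mathcal O_Z$ be its ideal. By (2), the support of $\mathcal K$ is the closure of $Z-\mathrm{Bs}$ and has dimension at most 1. Hence $H^1(\mathcal O_A)=0$.

A general $s\in H^0(X,L)$ vanishes on $A$ but on no component of $\operatorname{Supp}\mathcal K$. So the composite
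$$\mathcal K\subset\mathcal O_Z\xrightarrow{\ s\ }\mathcal K\otimes L$$
has cokernel of finite length, and is therefore onto on $H^1$. Since $H^1(\mathcal O_Z)=0$, we get $H^1(\mathcal K\otimes L)=0$. Thus $H^0(X,L)\to H^0(A,L)$ is onto. It is also zero, so $H^0(A,L)=0$.

In particular $A$ has no isolated point, so $H^0(A,-L)=0$. Also $H^2(A,\pm L)=0$, these groups being quotients of $H^2(X,\pm L)$. Hence $\chi(A,\pm L)\le0$, while $\chi(\mathcal O_A)\ge1$. This gives
$$\chi(A,L)-2\chi(\mathcal O_A)+\chi(A,-L)<0 .$$
But the left side is the degree of the 2-dimensional part of $A$. ∎

**1.3. Proof of Theorem 1.1.** Suppose $\mathrm{Bs}\ne\emptyset$, and let $c$ be the log canonical threshold of $\mathfrak b$. If $c\le1$, then $\mathcal J(\mathfrak b^c)$ defines a non-empty reduced subscheme of $\mathrm{Bs}$. By (1.1.1) this contradicts Lemma 1.2.

So $c>1$. By Bertini's theorem a general $D\in|L|$ is irreducible and $(X,D)$ is plt. Hence $D$ is normal and klt [KM, 5.50–5.51]. Moreover $K_D\sim0$, and $D\to Y$ is generically finite. Put $\mathfrak m=\mathfrak m_P\mathcal O_D$. Applying (a) on a log resolution of $D$, we get
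$$H^i(D,\mathcal J(D,\mathfrak m^t)\otimes L^k)=0\qquad(i>0,\ k\ge0,\ t\ge0).$$
Let $t$ be the log canonical threshold of $\mathfrak m$ near $\mathrm{Bs}$, and let $Z\subset D$ be defined by $\mathcal J(D,\mathfrak m^t)$. Then $Z$ meets $\mathrm{Bs}$ and is reduced near it. It is supported in $D\cap E$, which has dimension at most 1 outside $\mathrm{Bs}$. The last vanishing, together with $H^1(\mathcal O_X)=0$, gives condition (1) of Lemma 1.2. This is again a contradiction.

So $L$ is free. By (1.1.1), (c) applies to $\mathcal O_X$. Thus $\bigoplus_k H^0(X,kL)$ is generated in degree 1, and $L$ is very ample. ∎

## §2. The projective embedding of $E$

From now on $X\subset\mathbb P^N\times Y$ is embedded by $L$, and $\langle F\rangle$ denotes the linear span of $F\subset E$. A general $D\in|L|$ is smooth and of degree 2 over $Y$. Its fibers have dimension at most 1, and $H^1(\mathcal O_D)=0$.

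Outside $E$, the smooth fibers form a 3-dimensional family, and each imposes three conditions on $D$. The lines in fibers form a family of dimension at most 2, and each imposes two. So we may assume that $D$ is finite over $V-P$.

**Lemma 2.1.** *Each 2-dimensional component of $E$ is a surface of minimal degree. Let $F$ be a union of such components, connected in codimension 1. Then $\dim\langle F\rangle=\deg F+1$. If another such component $E_j$ shares a curve with $F$, then $F\cap E_j=\langle F\rangle\cap\langle E_j\rangle$ is a line.*

*Proof.* The curve $C=F\cap D$ is reduced and connected, so $H^1(D,\mathcal I_C)=0$. Every coherent sheaf on $D$ has $H^2=0$. Hence $H^1(\mathcal O_C)=0$, and, as $L$ is free, $H^1(D,\mathcal I_C\otimes L)=0$. So $H^0(X,L)$ maps onto $H^0(C,L)$, whose dimension is at least $\chi(C,L)=\deg F+1$. Since $C$ is a hyperplane section of $F$, we obtain
$$\dim\langle F\rangle\ge\deg F+1 .$$
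For irreducible $F$ this says that $F$ has minimal degree, and equality holds. If equality holds for $F$, the inequality for $F\cup E_j$ gives $\dim(\langle F\rangle\cap\langle E_j\rangle)\le1$. This linear space contains a curve, so it is a line, and equality holds for $F\cup E_j$. We conclude by induction. ∎

By del Pezzo's classification, each 2-dimensional component is a plane, the Veronese surface, a cone $S_m$, or a smooth rational normal scroll. We say that a curve *leaves $E$* if it deforms in $U$ to a curve in a fiber over $V-P$. Such a curve has degree at most 2.

**Lemma 2.2.** *Let $E_i$ be a 2-dimensional component other than a plane. Then $H_2(E_i,\mathbb Q)$ is spanned by curves that leave $E$. If $E_i$ is a smooth scroll, it is the quadric or the cubic scroll. A line which is a component of $E$ also leaves $E$.*

*Proof.* A smooth rational curve of degree $e$ moves in $X$ in a family of dimension at least $\chi(N)=e+1$. So it leaves $E$ if its deformations in $E$ have dimension at most $e$. This applies to a line which is a component, to a general ruling of a cone or scroll, and to a general conic on the Veronese surface. On a smooth scroll of degree $d$ with ruling $l$, it also applies to a general member of $|L-l|$, since this system has degree and dimension $d-1$. Hence $d\le3$. ∎

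Since $H^1(\mathcal O_U)=H^2(\mathcal O_U)=0$, the exponential sequence gives
$$\operatorname{Pic}U=H^2(E,\mathbb Z).\tag{2.2.1}$$

## §3. The case where $D\cap E$ is disconnected

**Theorem 3.1.** *If $D\cap E$ is disconnected for general $D\in|L|$, then* (MW) *holds, $\rho^{\rm an}=2$, and $P$ is an ordinary double point.*

*Proof.* We have $D\cap U=D'\sqcup D''$, with both parts bimeromorphic onto $V$. In particular $D'\cap E$ and $D''\cap E$ are connected. Let $E'$ and $E''$ be the unions of the components of $E$ meeting $D'$ and $D''$ respectively.

A 2-dimensional component has connected hyperplane section, and a 1-dimensional component gives isolated points of $D\cap E$. So we may assume that $E'$ is purely 2-dimensional, and that $E''$ is either purely 2-dimensional or a line. Both are connected, $E'$ misses $D''$, and $E''$ misses $D'$. Thus $E'\cap E''$ is a non-empty finite set disjoint from $D$.

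*Step 1: $\Delta=\emptyset$.* Since $D'\cdot f=D''\cdot f=1$, a degenerate fiber consists of a line missing $D'$ and a line missing $D''$. Limits of lines of the first kind lie in $E''$, and limits of lines of the second kind lie in $E'$.

If $\Delta\ne\emptyset$, the lines of the first kind sweep out a divisor $B\subset U$ with $B\cap E\subset E''$. Each of them meets a line of the second kind, so $B$ meets $E'$. Then a Cartier divisor meets the surface $E'$ in a non-empty finite set, which is impossible.

So every curve in a fiber over $V-P$ meets both $D'$ and $D''$, and no curve of $E'$ or $E''$ leaves $E$. By Lemma 2.2 all components of $E$ are planes.

*Step 2: the planes.* Regard sections of $L$ as meromorphic functions with poles on $D$. Since $D'\cap D''=\emptyset$ and $H^1(\mathcal O_U)=0$, each is the sum of a section of $\mathcal O(D')$ and a section of $\mathcal O(D'')$. Functions on $D'$ or on $D''$ descend to $V$. Hence
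$$H^0(U,L)=H^0(\mathcal O_V)+A_++A_-,\qquad A_\pm=H^0\bigl(U,\pm(D'-D'')\bigr).$$
For degree reasons $A_+$ vanishes on $E''$ and $A_-$ vanishes on $E'$.

Choose $p\in E'\cap E''$ and planes $\Pi'\subset E'$, $\Pi''\subset E''$ through $p$. As $L$ is very ample, some $u_1,u_2\in A_+$ restrict to coordinates on $\Pi'$ at $p$, and some $v_1,v_2\in A_-$ restrict to coordinates on $\Pi''$ at $p$. Together they are coordinates on $U$ at $p$.

The differentials $dv_1,dv_2$ are sections of $N^*_{\Pi'/X}(-1)$, whose determinant is trivial by adjunction. They are independent at $p$, hence everywhere. So $N_{\Pi'/X}\simeq\mathcal O(-1)^{\oplus2}$, and near $\Pi'$ the sections $v_1,v_2$ vanish simultaneously only on $\Pi'$. Since $E'$ is connected, $E'=\Pi'$. The same argument applies to $\Pi''$. The two planes meet only at $p$, and $\rho^{\rm an}=2$ by (2.2.1).

The map $D'\to V$ contracts only the line $D'\cap\Pi'$, whose normal bundle is $\mathcal O(-1)^{\oplus2}$. So $P$ is an ordinary double point.

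*Step 3: the limit conics.* Let $\ell'\subset\Pi'$ and $\ell''\subset\Pi''$ be lines through $p$. They are cut out by a linear combination $u$ of the $u_i$ and a linear combination $v$ of the $v_i$. Take an arc in $\{u=v=0\}-E$ ending at $p$. The sections $u$ and $v$ have degree 0 on the fibers through this arc, so they vanish on them. The limit conic therefore lies in $\ell'\cup\ell''$. It meets both $D'$ and $D''$, so it contains both lines. ∎

## §4. Connectedness by limit conics and $\rho^{\rm an}\le2$

**Assumption 4.0.** In §§4–6, $D\cap E$ is connected for general $D\in|L|$.

Then $E$ is purely 2-dimensional and connected in codimension 1. By Lemma 2.1 it is built from any one component by attaching the others, one at a time, along lines. A Veronese component contains no line, so it is all of $E$.

By (2.2.1) and Mayer–Vietoris, a line bundle on $U$ is a collection of classes in the groups $H^2(E_i,\mathbb Z)$ whose degrees agree on the attaching lines. In particular:

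(4.0.1) *If all components are planes or cones, then $\operatorname{Pic}U=\mathbb ZL$.*

**Proposition 4.1.** *Every prime divisor $G\ni P$ of $V$ is principal, and $E$ lies in the closure of $g^{-1}(G-P)$.*

*Proof.* Let $\hat G$ be the closure in $U$ of the divisor $g^*(G-P)$. It has degree 0 on every curve in a fiber over $V-P$. If all components of $E$ are planes, then $\hat G\sim0$ by (4.0.1). Otherwise $\hat G$ is trivial on each non-planar component by Lemma 2.2. Following the attaching lines, it is trivial on the planes too, and again $\hat G\sim0$.

So $\hat G=\operatorname{div}(g^*\varphi)$ for a function $\varphi$ on $V$. Then $G=\operatorname{div}\varphi$, and $g^*\varphi$ vanishes on $E$. ∎

**Corollary 4.2.** (CL) *holds.*

*Proof.* Given $x,y\in E$, choose an irreducible surface germ $T\subset U$ with $T\cap E=\{x\}$. It is finite over $V$, so $G=g(T)$ is a prime divisor. By Proposition 4.1 there is an arc in $g^{-1}(G-P)$ ending at $y$. The fibers through this arc meet $T$ in points tending to $x$. Their limit contains $x$ and $y$. ∎

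We shall use this in the following form.

(4.2.1) *General points $x\in E_i$ and $y\in E_j$ of distinct components lie on intersecting lines $\ell_x\subset E_i$ and $\ell_y\subset E_j$, with $\ell_x+\ell_y\equiv f$.*

**Proposition 4.3.** *If a component $E_1$ is a smooth scroll, then $\operatorname{Pic}U=\operatorname{Pic}E_1$, $f\equiv M+l$, and $E$ is one of* (B-1)–(B-5).

*Proof.* No line of $E$ joins two general points of $E_1$. So a limit conic through them lies in $E_1$ and has class $M+l$.

Let $E_j$ be another component, and fix a general $y\in E_j$. Only finitely many lines of $E_1$ pass through any point. So, as $x$ varies in (4.2.1), the point $\ell_x\cap\ell_y$ takes infinitely many values. Thus $E_1\cap E_j$ is a line $\lambda_j$ meeting $\ell_x$. A line through $y$ meets $E_1$ in a finite set, so infinitely many lines of $E_j$ pass through $y$. Hence $E_j$ is a plane.

Attaching a plane along a line does not change $H^2$. Therefore $\operatorname{Pic}U=\operatorname{Pic}E_1$.

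On the cubic scroll $\lambda_j=M$, because $\lambda_j$ meets the general ruling. If $E_j$ and $E_k$ are two planes, then $\lambda_j+\lambda_k\equiv M+l$ by (4.2.1). This forces $E_1$ to be the quadric, with $\lambda_j$ and $\lambda_k$ in different rulings. In particular there is no third plane. ∎

**4.4. Proof of Theorem 0.5.** Part (1) is Theorem 1.1. If $D\cap E$ is disconnected, Theorem 3.1 gives (2) and (3). Otherwise (CL) holds by Corollary 4.2. In that case $\rho^{\rm an}=2$ if some component is a smooth scroll, by Proposition 4.3. If none is, then $E$ is the Veronese surface or (4.0.1) applies, and $\rho^{\rm an}=1$. ∎

Under Assumption 4.0, therefore, Type (A) means that $E$ is the Veronese surface, Type (B) that some component is a smooth scroll, and Type (C) that all components are planes or cones.

## §5. The structure of $g$ in Types (A) and (B)

Write $L=H+H'$ in $\operatorname{Pic}U$ as follows. In Type (A), both classes restrict to $\mathcal O_{\mathbb P^2}(1)$. In Type (B), they restrict to $l$ and $L-l$ on the scroll $E_1$. In both types
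$$H\cdot f=H'\cdot f=1,\qquad H\cdot H'\cdot E>0 .$$
The two classes are nef on $E$. They are $g$-nef, since curves in nearby fibers specialize to $E$.

**Lemma 5.1.** *$H$ and $H'$ are free, and $V$ is smooth.*

*Proof.* Let $x\in E$, and let $D\in|L|$ be general through $x$. It is smooth, $D\cap E$ is a curve, and $H^1(\mathcal O_D)=0$. So a line bundle on $D$ near $D\cap E$ is determined by its degrees on the components of this curve. Hence $H|_D$ is represented by a sum of surface germs transversal to those components, and these can be chosen to miss $x$. The resulting section extends to $U$, because $H^1(U,H-L)=0$ by (b). So $H$ is free, and likewise $H'$.

General members of $|H|$ and $|H'|$ meet in a smooth surface $T$, with $T\cap E$ finite and non-empty. Consider the Koszul sequence
$$0\to\mathcal O(-L)\to\mathcal O(-H)\oplus\mathcal O(-H')\to\mathcal I_T\to0 .$$
Since $-H=K_U+H'$ and $-H'=K_U+H$, the middle term has $H^1=0$ by (b). Also $H^2(U,-L)=0$. Thus $H^1(\mathcal I_T)=0$, so $\mathcal O_V\to g_*\mathcal O_T$ is onto, and the finite map $T\to V$ is an embedding. By Proposition 4.1 its image is a smooth Cartier divisor through $P$. Hence $V$ is smooth. ∎

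**5.2. Proof of Theorem 0.6.** Three sections of $H$ give a finite morphism $U\to\mathbb P^2\times V$ which maps $f$ isomorphically onto a line. So it is bimeromorphic onto a hypersurface $\sum x_iy_i=0$, where the $y_i$ are functions on $V$. By the dimensions of the fibers, their only common zero is $P$.

This hypersurface is smooth outside $\mathbb P^2\times\{P\}$. It is therefore normal, hence isomorphic to $U$. Smoothness of $U$ along $E$ now says that the $dy_i$ are independent at $P$. It follows that $N^*_{E/X}=\mathcal O^{\oplus3}/\mathcal O(-1)$, that is, $N_{E/X}=\Omega^1(1)$.

After a linear change of coordinates, $x=(1:0:0)$. Take $S_x=\{x_1=x_2=0\}=\{x\}\times\{y_0=0\}$. Its blow-up lies in $\mathbb P^2\times\mathbb P^1\times V$, has anticanonical class $\mathcal O(1,1)$, and has fiber $\Sigma_1$ over $P$. Writing $(x_1,x_2)=w(z_1,z_2)$, its equation is
$$x_0y_0+w(z_1y_1+z_2y_2)=0 .$$
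This is the blow-up of $V\times\mathbb P^1$ along $\{y_0=z_1y_1+z_2y_2=0\}$. That surface is the blow-up of $\{y_0=0\}$ at $P$, with exceptional curve $\{P\}\times\mathbb P^1$. ∎

**5.3. Proof of Theorem 0.7.** By Theorem 3.1, Proposition 4.3 and Lemma 5.1, only the assertion on $\Delta$ remains. A ruling of $E_1$ leaves $E$, so $\Delta\ne\emptyset$. Every degenerate fiber is $\ell+\ell'$, where $(H,H')$ has degrees $(1,0)$ on $\ell$ and $(0,1)$ on $\ell'$.

The lines $\ell$ over one component of $\Delta$ sweep out a divisor $B$. We have $B\cdot f=0$ and $B\cdot\ell'>0$, so $B\cdot\ell<0$. Since $H$ and $H'$ generate $\operatorname{Pic}U$, all lines of degrees $(1,0)$ are numerically equivalent. They therefore all lie in $B$, and $\Delta$ is irreducible. ∎

## §6. The classification of $E$ in Type (C)

In this section all components of $E$ are planes or cones.

**Proposition 6.1.** *$\Delta\ne\emptyset$.*

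*Proof.* We use cohomology with coefficients in $\mathbb Z/2$, and Wu's formulas [MS, §§8, 11]. Let $W$ be the link of $P$, a closed oriented 5-manifold. By Proposition 4.1, $K_V$ is trivial, so $w_2(TW)=0$. Hence $Sq^2:H^3(W)\to H^5(W)$ is zero.

Suppose $\Delta=\emptyset$. Then $\tilde W=g^{-1}(W)$ is the sphere bundle of an oriented real vector bundle of rank 3, with Stiefel–Whitney classes $w_2,w_3$, and $L\equiv g^*w_2 \pmod 2$.

Now $\tilde W$ is homotopy equivalent to $U-E$, and $E$ has real codimension 4. So $H^i(\tilde W)=H^i(E)$ for $i\le2$. By Mayer–Vietoris, $H^2(E)=\mathbb Z/2$, generated by $L$. The Gysin sequence
$$0\to H^2(W)\to H^2(\tilde W)\to H^0(W)\xrightarrow{\,w_3\,}H^3(W)$$
then shows that $H^2(W)=\mathbb Z/2$, generated by $w_2$, and that $w_3\ne0$. By Poincaré duality $w_2w_3\neq0$. But $w_2w_3=Sq^2w_3=0$. ∎

**6.2. Proof of Theorem 0.8.** If $E$ is a cone with vertex $v$, its tangent space at $v$ has dimension $\dim\langle E\rangle=\deg E+1$. So in this case $\deg E\le3$.

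Suppose that some component $E_1$ is a cone $S_m$, with vertex $v$. Any other component $E_j$ meets $E_1$ in a line or a finite set. So a general ruling of $E_1$ meets $E_j$ at most in $v$. By (4.2.1), $E_j$ is covered by lines through $v$. Thus $E$ is a cone, and it is (C-3) or (C-5).

Now suppose that all components are planes. One or two planes give (C-1) or (C-2). Otherwise the first three planes in the order of attachment span $\mathbb P^4$. They consist of a plane $\Pi$ and planes $\Pi_1,\Pi_2$ meeting it in lines $\lambda_1,\lambda_2$. If $\lambda_1=\lambda_2$, the rank 3 bundle $N_{\lambda_1/X}$, of degree $-1$, would contain $\mathcal O(1)^{\oplus3}$. So $\Pi_1\cap\Pi_2=\lambda_1\cap\lambda_2$ is a point $p$, and three planes give (C′).

A fourth plane $\Pi_3$ would meet the first three in a line $\lambda_3$. This line misses $p$, since otherwise $\dim T_pE\ge5$. It meets both $\Pi_1$ and $\Pi_2$, by (4.2.1). Hence it lies in neither of them, and so it lies in $\Pi$. The next lemma excludes this, and Proposition 6.1 completes the proof. ∎

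**Lemma 6.3.** *$E$ contains no union $F=\Pi\cup\Pi_1\cup\Pi_2\cup\Pi_3$ of planes in which the lines $\lambda_i=\Pi\cap\Pi_i$ form a triangle $\Lambda$.*

*Proof.* Let $t_i$ be the equation of $\lambda_i$ in $\Pi$. Put $\mathcal N=N^*_{\Pi/X}$. Then $c_1(\mathcal N)=2$, and $\mathcal N(1)$ is globally generated because $\Pi$ is linear. Near $\lambda_1\cap\lambda_2$, linear forms give coordinates $t_1,t_2,u_1,u_2$ on $X$ with
$$\mathcal I_\Pi=(u_1,u_2),\qquad\mathcal I_F=(t_1u_1,\ t_2u_2,\ u_1u_2).\tag{6.3.1}$$
At points of $\lambda_1$ other than the vertices, the same formulas hold with $t_2$ a unit.

So the image $\mathcal C$ of $\mathcal I_F$ in $\mathcal N$ is locally free, with frame $t_1u_1,t_2u_2$, and
$$0\to\mathcal C\to\mathcal N\to\textstyle\bigoplus_i\mathcal O_{\lambda_i}(-1)\to0.\tag{6.3.2}$$
The kernel of $\mathcal C|_{\lambda_i}\to\mathcal N|_{\lambda_i}$ is the subbundle $\mathcal U_i\simeq\mathcal O(-2)$ spanned by $t_iu_i$.

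Since $F$ is glued from planes along lines, $H^1(F,-L)=0$. Hence $H^1(\mathcal I_F)=H^2(\mathcal I_F\otimes L^{-1})=0$, and $\mathcal C(1)$ is globally generated by (c). As $c_1(\mathcal C(1))=1$, it has splitting type $(0,1)$ on every line. By Van de Ven's theorem [V], a uniform bundle of rank 2 on $\mathbb P^2$ is split or is a twist of the tangent bundle. There are thus two cases.

*Case 1: $\mathcal C=\mathcal O\oplus\mathcal O(-1)$.* By (6.3.2), $c_2(\mathcal N)=6$. A non-zero section of $\mathcal C$ does not lie in any $\mathcal U_i$. So, as a section of $\mathcal N$, it vanishes on a finite scheme $Z$ of length 6. Then $\mathcal N/\mathcal O=\mathcal I_Z(2)$, and $S^a\mathcal N$ has a filtration with quotients $\mathcal I_Z^j(2j)$, $0\le j\le a$.

On a resolution of $\mathcal I_Z$, let $Z'$ be the divisor of this ideal and $h$ the class of a line. The class $3h-Z'$ is nef, because $\mathcal N(1)$ is globally generated. It has square 3 and is orthogonal to $2h-Z'$. So no multiple of $2h-Z'$ moves, and
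$$h^0(S^a\mathcal N)\le a+1\qquad(a\ge0).$$

On the other hand, the valuation $\operatorname{ord}_\Pi$ of $\mathbb C(X)$ has residue field of transcendence degree 3. Its restriction to $\mathbb C(Y)$ therefore has residue field of transcendence degree at least 2. So there are three functions on $Y$, of the same order $a$ along $\Pi$, whose leading forms have two algebraically independent ratios. Their monomials give $h^0(S^{ka}\mathcal N)\ge\binom{k+2}2$, a contradiction for large $k$.

*Case 2: $\mathcal C=\Omega^1(1)$.* Now $H^0(\mathcal C)=0$, so $\mathfrak m_P\mathcal O_U\subset\mathcal I_\Pi^2$. Let $D$ be general, and let $s$ be the equation in $\Pi$ of $\ell=D\cap\Pi$. In the Stein factorization $D\to\tilde V\to V$, the first map is a small crepant contraction of a smooth 3-fold. For such a contraction, a general hyperplane section through the singular point pulls back to a surface that is smooth at the general point of each exceptional curve (Reid [R]; see [AW, Proposition 1.5.3]).

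Let $z$ be the equation of this hyperplane section. It vanishes on $D\cap F$, so its differential along $\ell$ is a non-zero section $v$ of $\mathcal C|_\ell\subset\mathcal N|_\ell$. Its trace $y'$ and norm $y$ lie in $\mathfrak m_P$, and $z^2-y'z+y=0$. Hence the class $\Phi\in H^0(S^2\mathcal N)$ of $-y$ restricts to $v^2$ on $\ell$.

By (6.3.1), $y$ lies locally in $\mathcal I_F\cap\mathcal I_\Pi^2=(t_1u_1^2,\,u_1u_2,\,t_2u_2^2)$. So $\Psi=t_1t_2t_3\Phi$ is a section of $(S^2\mathcal C)(3)$, and $\Psi|_{\lambda_i}$ is divisible by $\mathcal U_i$. Moreover $\Psi|_\ell=t_1t_2t_3v^2$ is non-zero and vanishes on $\ell\cap\Lambda$. Therefore $\Psi|_\Lambda=s\Theta$, where
$$\Theta|_{\lambda_i}\in H^0\bigl(\mathcal U_i\otimes\mathcal C(2)\bigr)=H^0\bigl(\mathbb P^1,\mathcal O\oplus\mathcal O(-1)\bigr).$$
A non-zero section of this bundle vanishes nowhere. So all such $\Theta$ lie in one space of dimension at most 1, independent of $D$.

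A second general divisor gives $\tilde\ell,\tilde s,\tilde\Psi,\tilde\Theta$, and $\alpha\Theta+\beta\tilde\Theta=0$ for some $(\alpha,\beta)\ne(0,0)$. Then $\alpha\tilde s\Psi+\beta s\tilde\Psi$ vanishes on $\Lambda$. It is therefore $t_1t_2t_3$ times a section of $(S^2\mathcal C)(1)$. This is the bundle of traceless endomorphisms of $\Omega^1_{\mathbb P^2}$, which has no sections. So $\alpha\tilde s\Psi+\beta s\tilde\Psi=0$. Restricting to $\ell$ and to $\tilde\ell$ gives $\alpha=\beta=0$, a contradiction. ∎

## §7. Examples

We show that the three fibers missing from [K1] occur. Nothing above depends on this section. For other examples see [K1, §11], [AW, §3], and, for (C-5), the appendix of [WZ].

**Example 7.1.** Let $Y$ be an abelian 3-fold of Picard number 1. Let $(\mathcal P,\mathcal F)$ be either

1. $(\mathbb P^4\times Y,\ \mathcal O(1)^{\oplus2})$, or
2. the quotient of $(\mathbb P^2\times\mathbb P^2\times Y',\ \mathcal O(1,0)\oplus\mathcal O(0,1))$, where $Y'\to Y$ is a connected étale double cover whose involution also exchanges the two planes.

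For $A$ sufficiently ample on $Y$, take sections $y_i$ of $A$ and $\alpha_i$ of $\mathcal F\otimes A$, for $i=1,2,3$, and a section $q$ of $\det\mathcal F\otimes A$. Define $X\subset\mathcal P$ by
$$\textstyle\sum y_i\alpha_i=0,\qquad\alpha_j\wedge\alpha_k=y_iq\quad\bigl((i,j,k)\text{ cyclic}\bigr).$$
These are the Pfaffians of a section of $\wedge^2(\mathcal O^{\oplus3}\oplus\mathcal F)\otimes A$. Over a point $P$, require that $y=0$ and that $\alpha$ be
$$\begin{pmatrix}x_0&x_1&x_2\\x_1&x_3&0\end{pmatrix}\ \text{or}\ \begin{pmatrix}x_0&x_1&0\\0&x_2&x_3\end{pmatrix}\ \text{in (1)},\qquad\begin{pmatrix}v_0&v_1&0\\0&w_1&w_2\end{pmatrix}\ \text{in (2)}.$$
Choose everything else generally. The fiber $E$ over $P$ is (C-5), (C′) or (B-5) respectively.

By Bertini's theorem $X$ is smooth outside $E$. The smooth locus of $E$, its double lines, and the point $\alpha=0$ are strata of dimension $r=2,1,0$. On each, the three local equations of $X$ have rank $r$ in the directions of the fiber. Their derivatives along $Y$ are arbitrary, so singularity at a given point is a condition of codimension $r+1$. Hence $X$ is smooth.

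The Pfaffian resolution gives $g_*\mathcal O_X=\mathcal O_Y$ and shows that $-K_X$ is relatively $\mathcal O(1)$ or $\mathcal O(1,1)$. A fiber with $y\ne0$ is cut out by a section of $\mathcal F$ and a section of $\det\mathcal F$. By generality, all but finitely many fibers are conics and the rest are surfaces. Thus §§1–6 apply.

It remains to check that $\rho(X/Y)=1$. Otherwise the preimage of some component $\Delta_1$ of the discriminant splits as $B+B'$. Then $B$ has negative degree on one line of each conic over $\Delta_1$, and degree 0 on the lines over any other component. Any two surfaces in $Y$ meet in a curve, so $\Delta_1$ is the whole discriminant.

In (1), Proposition 6.1 gives $P\in\Delta_1$. Both lines of a degenerate fiber then specialize to $E$, where all lines are numerically equivalent. This is a contradiction.

In (2), the preimage of $\Delta_1$ in $Y'$ is connected in codimension 1. So over it the $B$-negative line has constant bidegree, $(1,0)$ or $(0,1)$. But the involution exchanges these bidegrees, which is again a contradiction.
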